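# Algebraic exponentiation forces a group structure, and a complete comparison of the action axioms for semi-abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a semi-abelian category is locally algebraically cartesian closed exactly when it is a full category of reduced presheaves of groups, closed under finite limits and wreath products. We then determine every implication between any two of six standard axioms on actions. This completes the solution of a problem of Cigoli, Gray and Van der Linden. We also show that Lie algebras are the only non-abelian operadic variety with finitely many multiplications that has representable actions or algebraic exponents. Finally, a variety of lattice-ordered groups is algebraically coherent if and only if it is proper.

## 1. Introduction

Semi-abelian categories are meant to axiomatize groups as abelian categories axiomatize modules. They are too general for this, and several further axioms have been proposed. Write $\mathrm{Pt}_B$ for the category of *points* over $B$, that is, split epimorphisms onto $B$ with a chosen section. Write $\mathrm{SplExt}(B,X)$ for the set of isomorphism classes of split extensions of $B$ with kernel $X$.

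- **(LACC)** *Local algebraic cartesian closedness* [G1, BG1]: every pullback functor $\mathrm{Pt}_B\to\mathrm{Pt}_A$ has a right adjoint.
- **(AC)** *Algebraic coherence* [CGV]: every kernel functor $\mathrm{Pt}_B\to\mathcal C$ preserves binary joins of subobjects.
- **(AR)** *Action representability* [BJK]: every functor $\mathrm{SplExt}(-,X)$ is representable.
- **(WAR)** *Weak action representability* [J]: every $\mathrm{SplExt}(-,X)$ embeds in a representable functor.
- **(Nor)** *Normalizers* [G2, BG2]: for each $X\le E$ there is a largest subobject of $E$ in which $X$ is normal.
- **(AA)** *Action accessibility* [BJ2]: among split extensions with a fixed kernel, each one maps to a *faithful* one, meaning one that receives at most one morphism from any given extension.

### Previous results

The known implications are LACC ⇒ AC [CGV], AR ⇒ WAR ⇒ AA [J] and Nor ⇒ AA [BG2]. Groups of derived length at most 3 have normalizers but fail WAR [G3]. Gray [G2, G4] studies AR and Nor as separate hypotheses.

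Open Problem 6.28 of [CGV] asks how AC and AA are related. Cappelletti [C] settled one direction: abelian lattice-ordered groups (ℓ-groups) satisfy AC but not AA. Another such example appears in [GGHVV]. The converse implication holds for varieties of non-associative algebras over an infinite field [GTVV]. The paper [C] does not decide AC for non-abelian ℓ-groups.

For algebras with one bilinear multiplication over an infinite field, each of LACC [GV] and AR [GTVV] characterizes (quasi-)Lie algebras among the non-abelian varieties. Both proofs use computer algebra. The case of several multiplications was raised in [GTVV, §6.6]. Mancini [M] recently settled it for AR, for operadic varieties in characteristic not 2, when the multiplications are all commutative, all anticommutative, or (over an infinite field) one of each.

### New results

Let $\mathcal S$ be a category with a zero object. Let $\mathrm{Grp}_0(\mathcal S)$ be the category of *reduced* presheaves of groups on $\mathcal S$, those $G$ with $G(0)$ trivial. It has wreath products, recalled in §3.4. If $\mathcal S$ is large, we pass to a larger universe.

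**Theorem A.** *A semi-abelian category satisfies LACC if and only if it is equivalent to a full subcategory of some $\mathrm{Grp}_0(\mathcal S)$ closed under finite limits and wreath products. The embedding can be chosen to preserve centralizers and to preserve and reflect normality of subobjects.*

Thus LACC, which mentions no operation, forces the objects to be internal groups and the morphisms to be exactly the group homomorphisms.

**Theorem B.** *For semi-abelian varieties, the implications*

$$\mathrm{LACC}\Rightarrow\mathrm{AC},\qquad \mathrm{LACC}\Rightarrow\mathrm{AA},\qquad \mathrm{AR}\Rightarrow\mathrm{WAR}\Rightarrow\mathrm{AA},\qquad \mathrm{AR}\Rightarrow\mathrm{Nor}\Rightarrow\mathrm{AA}$$

*and their composites are the only ones that hold between two of the six conditions. For arbitrary semi-abelian categories the same is true with AR ⇒ Nor deleted. The new assertions are:*

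1. *LACC implies AA.*
2. *For varieties, AR implies Nor.*
3. *Some variety satisfies LACC but neither WAR nor Nor.*
4. *Some variety generated by an eight-element algebra satisfies AR and Nor but not AC.*
5. *Some variety satisfies WAR but not Nor, and its finite members form a semi-abelian category satisfying AR but not Nor.*

Varieties are finitary and one-sorted. Part 4 and [C] together solve Problem 6.28.

**Theorem C.** *Let $\mathcal O$ be an operad over any field $\Bbbk$, with $\mathcal O(0)=0$, $\mathcal O(1)=\Bbbk$ and $\dim\mathcal O(2)<\infty$. The following are equivalent:*

- *$\mathcal O$-algebras satisfy LACC;*
- *$\mathcal O$-algebras satisfy AR;*
- *$\mathcal O$ is the Lie operad, or $\mathcal O(n)=0$ for all $n\geq2$.*

This covers every variety given by finitely many multilinear operations of arities at least 2 and multilinear identities. In characteristic 0 it contains the theorems of [GV] and [GTVV]. The proof uses no computer.

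**Theorem D.** *A variety of ℓ-groups is algebraically coherent if and only if it is not the variety of all ℓ-groups.*

## 2. Standard facts

Let $\mathcal C$ be semi-abelian. We write $\iota_i$ for coproduct injections, $[f,g]$ for maps out of coproducts, $\langle f,g\rangle$ for maps into products, and $\nabla$ for codiagonals. Let $\kappa\colon A\flat Y\to A+Y$ be the kernel of $[1,0]\colon A+Y\to A$. For $f\colon A\to E$ and $h\colon Y\to E$, put
$$c(f,h)=[f,h]\kappa\colon A\flat Y\to E.$$

We use the following facts.

**(S1)** The kernel functor $\mathrm{Pt}_A\to\mathcal C$ is monadic, with left adjoint $A+(-)$ and monad $A\flat(-)$ [BJ1]. Its algebras are called *actions*. So a map between kernels extends to a map of points exactly when it is equivariant. The functor $\flat$ preserves regular epimorphisms in each variable. Coproducts in $\mathrm{Pt}_A$ are pushouts along the sections.

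**(S2)** The maps $f$ and $h$ commute in the sense of Huq if and only if $c(f,h)=c(0,h)$, if and only if their images commute [BB, MM].

**(S3)** A monomorphism $m\colon X\to E$ is normal if and only if $c(1_E,m)$ factors through $m$ [MM].

**(S4)** LACC holds if and only if all kernel functors have right adjoints. For a variety, it holds if and only if all the maps $B\flat X+B\flat Y\to B\flat(X+Y)$ are invertible [G1]. Under LACC, every subobject has a *centralizer*, the largest subobject commuting with it [BG1].

## 3. Proof of Theorem A

In §§3.1–3.3, assume that $\mathcal C$ satisfies LACC. Kernel functors are then left adjoints, so:

**(P)** *The kernel of a coproduct of points is the coproduct of their kernels.*

### 3.1 Cofree cogroups

A *cogroup* is an object $P$ with group structures on the sets $\mathcal C(P,X)$, natural in $X$. The neutral element is necessarily the zero map. A *cogroup morphism* is a map such that precomposition with it is a group homomorphism. We write a dot for the group law, juxtaposition for composition, and $x^g=g^{-1}\cdot x\cdot g$.

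Let $k\colon DB\to B+B$ be the kernel of $\nabla$, and put $\varepsilon=[0,1]k\colon DB\to B$. For groups, $DB$ is the free group on the pointed set $B$. Kan's description of cogroups in groups [K] is the model for what follows.

The map $\langle\nabla,[0,1]\rangle\colon B+B\to B\times B$ is a regular epimorphism by protomodularity. Its pullback along $\langle0,1\rangle$ is $\varepsilon$. Hence $\varepsilon$ is a regular epimorphism.

**Lemma 3.1.** *$DB$ is a cogroup, and*
$$k=(\iota_1\varepsilon)^{-1}\cdot(\iota_2\varepsilon).\tag{1}$$
*For each cogroup $P$ and each $f\colon P\to B$, there is a unique cogroup morphism $\hat f\colon P\to DB$ with $\varepsilon\hat f=f$. It satisfies $k\hat f=(\iota_1f)^{-1}\cdot(\iota_2f)$.*

*Proof.* Let $D_n$ be the kernel of the codiagonal of the $n$-fold coproduct $nB$. Let $d_{ij}\colon DB\to D_n$ be induced by $[\iota_i,\iota_j]$, so that $d_{ii}=0$. The object $nB$ is the coproduct of the points $((n-1)B,\nabla,\iota_{n-1})$ and $(2B,\nabla,\iota_1)$. By (P) and induction, $D_n$ is a coproduct of $n-1$ copies of $DB$, with injections $d_{12},\dots,d_{n-1,n}$.

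For $f,g\colon DB\to X$, use $D_3=DB+DB$ to define $f\cdot g=[f,g]d_{13}$. This is natural in $X$, and $d_{12}\cdot d_{23}=d_{13}$. Applying the maps $D_3\to D_n$ induced by maps of index sets gives
$$d_{ij}\cdot d_{jl}=d_{il}\qquad\text{for all }i,j,l.$$
For $n=2$, this shows that $0$ is a two-sided unit for $d_{12}=1_{DB}$ and that $d_{21}$ is its inverse. For $n=4$, it gives associativity for the universal triple $(d_{12},d_{23},d_{34})$. The group axioms follow by naturality.

Composing $d_{12}\cdot d_{23}=d_{13}$ with $[0,\iota_1,\iota_2]\colon 3B\to 2B$ gives $(\iota_1\varepsilon)\cdot k=\iota_2\varepsilon$. This is (1).

The map $(\iota_1f)^{-1}\cdot(\iota_2f)$ is killed by $\nabla$, so it equals $k\hat f$ for a unique $\hat f$. Composing with $[0,1]$ gives $\varepsilon\hat f=f$. As a map to $3B$, the composite $d_{ij}\hat f$ is $(\iota_if)^{-1}\cdot(\iota_jf)$. Hence $d_{13}\hat f=(d_{12}\hat f)\cdot(d_{23}\hat f)$, and $\hat f$ is a cogroup morphism. If $u$ is any cogroup morphism with $\varepsilon u=f$, then (1) gives $ku=k\hat f$. ∎

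Let $\mathcal S$ be the category of the cogroups $DB$ and cogroup morphisms. It has the zero object $D0$. Define
$$U\colon\mathcal C\to\mathrm{Grp}_0(\mathcal S),\qquad UX(P)=\mathcal C(P,X).$$
This functor preserves limits. It is faithful because $\varepsilon$ is epic. By Lemma 3.1, the underlying presheaf of $UX$ is represented by $DX$.

Write $\langle a,b\rangle=\varepsilon\colon D(A\times B)\to A\times B$. Then $D(A\times B)$ represents $UA\times\mathcal S(-,DB)$, with universal element $(a,\hat b)$.

### 3.2 Categorical actions are group conjugation

**Lemma 3.2.** *There is a split epimorphism $\gamma\colon D(A\times B)\to A\flat DB$ that is a cokernel of $D\langle1,0\rangle\colon DA\to D(A\times B)$ and satisfies*
$$c(f,h)\gamma=(h\hat b)^{fa}\tag{2}$$
*for all $f\colon A\to E$ and $h\colon DB\to E$.*

*Proof.* Put $C=A\times B$, and let $W$ be the kernel of $\pi_2\nabla\colon C+C\to B$. We have
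$$C+C=C+_B(B+B)+_BC.$$
Two applications of (P) give $W=A+DB+A$. The injections, viewed as maps into $C+C$, are
$$j_1=\iota_1\langle1,0\rangle,\qquad j=(\langle0,1\rangle+\langle0,1\rangle)k,\qquad j_2=\iota_2\langle1,0\rangle.$$

The codiagonal restricts to $[1,0,1]\colon W\to A$, whose kernel is $DC$. With the section $j_1$, this point is the coproduct of the points $A+A$ and $A+DB$. So (P) gives
$$DC=DA+A\flat DB,$$
with first injection $D\langle1,0\rangle$. Let $q\colon W\to A+DB$ identify the two copies of $A$. On kernels it induces $\gamma=[0,1]\colon DC\to A\flat DB$. This is split epic and is the required cokernel.

In the group $\mathcal C(DC,C)$ we have $\varepsilon=\langle0,b\rangle\cdot\langle a,0\rangle$, as the two projections show. By (1), the inclusion $DC\to W$ is therefore
$$(j_1a)^{-1}\cdot(j\hat b)\cdot(j_2a).$$
Applying $q$ gives $\kappa\gamma=(\iota_2\hat b)^{\iota_1a}$. Applying $[f,h]$ gives (2). ∎

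### 3.3 Fullness, normality and centralizers

**Lemma 3.3.** *$U$ is full.*

*Proof.* Let $\sigma\colon UX\to UY$ be a morphism, and put $\varphi=\sigma(\varepsilon)\colon DX\to Y$. By naturality, $\sigma(x)=\varphi\hat x$ for all $x$.

Let $\xi\colon X\flat DX\to DX$ be the action of the point $(X+X,\nabla,\iota_1)$, so that $k\xi=c(\iota_1,k)$. Take $A=B=X$ in Lemma 3.2, and write $a_i=\iota_ia$ and $b_i=\iota_ib$. Then
$$k\xi\gamma=a_1^{-1}\cdot b_1^{-1}\cdot b_2\cdot a_1=\big((b_1\cdot a_1)^{-1}\cdot(b_2\cdot a_2)\big)\cdot(a_1^{-1}\cdot a_2)^{-1}.$$
Hence $\xi\gamma=\widehat{b\cdot a}\cdot\hat a^{-1}$. Since $\sigma$ is a homomorphism,
$$\varphi\xi\gamma=\sigma(b\cdot a)\cdot\sigma(a)^{-1}=\sigma(b)=\varphi\hat b=c(0,\varphi)\gamma.$$
Cancelling $\gamma$ shows that $\varphi$ is equivariant for the trivial action on $Y$.

By (S1), $\varphi$ extends to a map of points $X+X\to X\times Y$. Its second component vanishes on $\iota_1$, so it is $[0,f]$ for some $f\colon X\to Y$. Thus $\varphi=f\varepsilon$ and $\sigma=Uf$. ∎

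**Lemma 3.4.** *Let $m\colon X\to E$ be a subobject with centralizer $Z$.*

1. *$X$ is normal in $E$ if and only if $UX(P)$ is normal in $UE(P)$ for every $P$.*
2. *An element $h\in UE(P)$ lies in $UZ(P)$ if and only if $hu$ centralizes $UX(Q)$ for every $u\colon Q\to P$ in $\mathcal S$.*

*Proof.* (1) Necessity holds because $U$ preserves kernels. Conversely, suppose that $UX$ is normal. By (2),
$$c(1,m)\,(E\flat\varepsilon)\,\gamma=c(1,m\varepsilon)\gamma=(mb)^a,$$
which factors through $m$. Since $(E\flat\varepsilon)\gamma$ is a regular epimorphism, $c(1,m)$ factors through $m$. Apply (S3).

(2) Write $P=DB$. By (S2), $h$ factors through $Z$ if and only if $c(m,h)=c(0,h)$. By (2), this means that $h\hat b$ commutes with $ma$. The claim follows because $(a,\hat b)$ is universal. ∎

### 3.4 Wreath products

Let $\mathcal S$ be any category with a zero object, and let $G,H\in\mathrm{Grp}_0(\mathcal S)$. Write $xu$ for the restriction of a section $x$ along $u$, and $e$ for neutral elements.

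Let $H^G(P)$ be the group of natural maps $\theta\colon G\times\mathcal S(-,P)\to H$ such that $\theta(g,0)=e$ for all $g$. This is a reduced presheaf of groups. The presheaf $G$ acts on it by
$$\theta^{g_0}(g,u)=\theta((g_0u)\cdot g,u).$$
The *wreath product* is $H\wr G=H^G\rtimes G$.

Suppose that $G$ acts on a reduced presheaf of groups $K$. Homomorphisms $f\colon K\to H$ correspond bijectively to equivariant homomorphisms $f^\sharp\colon K\to H^G$, by
$$f^\sharp(x)(g,u)=f((xu)^g),\qquad f(x)=f^\sharp(x)(e,1_P).$$
So $H\mapsto H\wr G$ is right adjoint to the kernel functor on points over $G$. This adjunction restricts to any full subcategory closed under finite limits and wreath products. With (S4), this proves the "if" part of Theorem A.

For the converse, it remains to show that the image of $U$ is closed under wreath products. Let $R$ be right adjoint to the kernel functor on $\mathrm{Pt}_A$. Let $RX$ have section $s$ and kernel $Y$, and let $\mathrm{ev}\colon Y\to X$ be the counit. There are bijections
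$$UY(DB)\cong\mathrm{Pt}_A(A+DB,RX)\cong\mathcal C(A\flat DB,X)\cong(UX)^{UA}(DB).$$
The first two come from the adjunctions. For the third, the Yoneda lemma identifies the last set with the maps $D(A\times B)\to X$ that vanish on $DA$. These are exactly the maps that factor through $\gamma$.

By (2), the composite bijection sends $h$ to the natural map whose value at $(a,\hat b)$ is $\mathrm{ev}((h\hat b)^{sa})$. It is therefore the equivariant homomorphism $(U\mathrm{ev})^\sharp$. Hence
$$U(RX)=UY\rtimes UA\cong UX\wr UA.$$
Together with Lemmas 3.3 and 3.4, this proves Theorem A. ∎

## 4. The two new implications

**Proof of Theorem B(1).** Let $E=X\rtimes B$ be a split extension, with $X$ and $B$ regarded as subobjects. Let $Z$ be the centralizer of $X$ in $E$, and put $N=Z\cap B$.

By Lemma 3.4(2) and the normality of $UX$, the presheaf $UZ$ is normal in $UE$. So $UN$ is normalized by $UB$. It is also centralized by $UX$. Since $UE=UX\rtimes UB$, Lemma 3.4(1) shows that $N$ is normal in $E$.

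As $N\cap X=0$, our extension maps to a split extension $E/N\to B/N$ with the same kernel $X$. We show that this one is faithful.

Let $\bar N$ be the intersection of $B/N$ with the centralizer of $X$ in $E/N$, and let $N'\le B$ be its preimage. Conjugation by $UN'$ on $UX$ factors through $U\bar N$, so it is trivial. Lemma 3.4(2), applied to the regular epimorphism $\varepsilon\colon DN'\to N'$, gives $N'\le N$. Hence $\bar N=0$.

Now take two morphisms from a split extension $X\rtimes B'$ to $E/N$, both the identity on $X$. Let $v_1,v_2\colon B'\to B/N$ be their base components. For $y\in UB'(Q)$ and $x\in UX(Q)$ we have $x^{v_1y}=x^y=x^{v_2y}$. So every restriction of $(v_1\varepsilon)\cdot(v_2\varepsilon)^{-1}$ centralizes $UX$. By Lemma 3.4(2), this element lies in $U\bar N=0$. Thus $v_1=v_2$. The two morphisms agree on $X$ and on $B'$, so they are equal. ∎

**Proof of Theorem B(2).** We use an Eilenberg swindle. Let $X\le A$ in a variety satisfying AR. Let $(N_i)$ be the family of all subalgebras of $A$ in which $X$ is normal. The coproduct $B=\coprod_iN_i$ acts on $A$ by conjugation through $B\to A$, and diagonally on $A^{\mathbb N}$.

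By AR, an action of $B$ is the same as a family of actions of the $N_i$. In particular, an *isomorphism* between two algebras with $B$-actions is $B$-equivariant as soon as it is $N_i$-equivariant for all $i$.

Let $Z\le A^{\mathbb N}$ consist of the eventually constant sequences whose eventual value lies in $X$. It is a directed union of $N_i$-invariant subalgebras $A^n\times X$, so it is $N_i$-invariant. These actions combine to an action of $B$ on $Z$.

The isomorphism $\langle\mathrm{head},\mathrm{tail}\rangle\colon Z\to A\times Z$ is equivariant for every $N_i$, and hence for $B$. So all coordinate projections $Z\to A$ are $B$-equivariant. This means that $Z$ is invariant under the diagonal action of $B$ on $A^{\mathbb N}$.

The preimage of $Z$ under the diagonal $A\to A^{\mathbb N}$ is $X$, so $X$ is $B$-invariant. By (S1) and (S3), $X$ is normal in the image $\bigvee_iN_i$ of $B$. This image is the normalizer. ∎

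## 5. Counterexamples

### 5.1 Proof of Theorem B(3)

Let $\mathcal P$ be the category of second countable pro-2 groups; see [RZ] for background. Let $F$ be the free pro-2 group on a sequence converging to 1. It is projective, and every object of $\mathcal P$ is a quotient of it.

Let $\mathcal V$ be the variety whose Lawvere theory has as $n$-ary operations the morphisms from $F$ to the free pro-2 product of $n$ copies of $F$. There is a functor
$$h=\mathrm{Hom}(F,-)\colon\mathcal P\to\mathcal V,$$
which sends $G$ to its set of sequences converging to 1. The theory has a unique constant and contains a group operation, termwise multiplication. So $\mathcal V$ is semi-abelian.

The functor $h$ preserves finite limits and surjections. Since reflexive relations are congruences in both categories, it preserves reflexive coequalizers. By construction, it identifies the finite copowers of $F$ with the finitely generated free algebras. Every object of $\mathcal P$ is a reflexive coequalizer of such copowers.

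It follows that $h$ is fully faithful, preserves finite coproducts, and has the finitely presentable algebras as its essential image. In particular, every algebra is a filtered colimit of algebras $hG$.

**LACC holds.** The source and target of $B\flat X+B\flat Y\to B\flat(X+Y)$ commute with filtered colimits. By (S4), it therefore suffices to prove (P) in $\mathcal P$.

Let $B$ act continuously on $X$ and $Y$. It then acts on the free pro-2 product $X\sqcup Y$. Any finite continuous quotient of $X\sqcup Y$ factors through $X_0\sqcup Y_0$, for some finite $B$-equivariant quotients $X_0$ and $Y_0$. An open subgroup of $B$ acts trivially on $X_0\sqcup Y_0$. So the invariant open normal subgroups of $X\sqcup Y$ form a neighbourhood basis of 1, and the action is continuous. Then $(X\sqcup Y)\rtimes B$ lies in $\mathcal P$ and is the coproduct of the two points.

**WAR fails.** As in [G3], the obstruction is an amalgam. Suppose that $\mathrm{SplExt}(-,h\mathbb F_2^3)$ embeds in $\mathcal V(-,T)$. By naturality, trivial actions correspond to zero maps.

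The 2-subgroups $Q\le\mathrm{GL}_3(\mathbb F_2)$ give maps $hQ\to T$ compatible with inclusions. This is a finite diagram of finitely presentable algebras. So the maps factor through compatible homomorphisms $Q\to G$, for some $G\in\mathcal P$.

Let $g_{ij}\in G$ be the image of the elementary matrix $I+E_{ij}$. For distinct $i,j,l$, the matrices with indices $ij$, $jl$ and $il$ lie in a common 2-subgroup. Hence $g_{il}$ is the commutator of $g_{ij}$ and $g_{jl}$. So all the $g_{ij}$ lie in every term of the lower central series of $G$, and they are trivial. The nontrivial action of $\langle I+E_{12}\rangle$ then corresponds to the zero map, a contradiction.

**Nor fails.** Let $Q=\mathbb Z_2\rtimes C_2$ be the pro-2 dihedral group. It is topologically generated by two involutions $s,t$. Let $\Gamma\ne Q$ be the abstract subgroup that they generate. Put $E=\mathbb F_2[[Q]]\rtimes Q$, and
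$$X=\bigcup\{hK: K\text{ a finite additive subgroup of }\mathbb F_2[\Gamma]\}\le hE.$$

For $r\in\{s,t\}$, the $r$-invariant subgroups $K$ are cofinal. So $X$ is normal in the union $N_r$ of the corresponding algebras $h(K\rtimes\langle r\rangle)$.

The group $E$ is topologically generated by $s$, $t$ and the unit $u$ of the group ring. Since $h$ preserves finite coproducts and surjections, $N_s\vee N_t=hE$. If $X$ had a normalizer, it would therefore be normal in $hE$. But conjugating $u$ by an element of $Q\setminus\Gamma$ takes it outside $\mathbb F_2[\Gamma]$. Applying this to sequences with one nontrivial term shows that $X$ is not even a normal subgroup of $hE$. ∎

### 5.2 A multiplier construction

The algebras in §§5.2–5.4 are $\mathbb F_2$-vector spaces with multilinear operations, having a Boolean ring multiplication as a term operation. Their varieties are semi-abelian and congruence distributive. Normal subalgebras are the ideals, that is, the subspaces absorbing every multilinear operation. The next lemma imitates the multiplier description of actions on Boolean rings [BJK].

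**Lemma 5.1.** *Let $\mathcal V$ be generated by a finite set $\mathcal A$ of finite algebras of this kind. Suppose that each subdirectly irreducible $S\in\mathcal V$ embeds in a member of $\mathcal A$, and is an ideal of some $\hat S\in\mathcal V$ such that:*

*(a) the maps $y\mapsto m(s,y)$, with $s\in S$ and $m$ a bilinear basic operation, separate the elements of $\hat S$;*

*(b) if $I\trianglelefteq J\le A\in\mathcal A$, every surjection $I\to S$ extends to a homomorphism $J\to\hat S$.*

*Embed $X\in\mathcal V$ in $T(X)=\prod_{f\colon X\twoheadrightarrow S}\hat S$, where $S$ runs over representatives of the subdirectly irreducible algebras. Then $\mathrm{SplExt}(-,X)$ embeds in $\mathcal V(-,T(X))$. If $X$ has a normalizer in $T(X)$, that normalizer represents $\mathrm{SplExt}(-,X)$.*

*Proof.* Let $X\trianglelefteq E$. We claim that each surjection $f\colon X\to S$ extends uniquely to a homomorphism $E\to\hat S$.

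Any extension $g$ satisfies $m(fx,gy)=f(m(x,y))$ for $x\in X$ and $y\in E$. So (a) gives uniqueness.

For existence, embed $E$ in a product of members of $\mathcal A$. By Jónsson's lemma [Jo], the meet-irreducible congruence $\ker f$ contains the restriction to $X$ of an ultrafilter congruence. The corresponding ultraproduct is some $A\in\mathcal A$. So there is $g\colon E\to A$ such that $f$ factors through $g(X)\trianglelefteq g(E)$. Now apply (b).

Thus the inclusion $X\to T(X)$ extends uniquely to $\mu\colon E\to T(X)$. To a split extension $(E,p,s)$ of $B$ by $X$, assign $\varphi=\mu s$. This is natural in $B$ by uniqueness. The map $\langle\mu,p\rangle$ identifies $E$ with
$$E_\varphi=\{(y,b)\in T(X)\times B: y-\varphi(b)\in X\},$$
with section $b\mapsto(\varphi b,b)$. So the assignment is injective.

Suppose that the normalizer $N$ exists. Since $X\trianglelefteq\mu(E)$, the map $\varphi$ takes values in $N$. Conversely, for any $\varphi\colon B\to N$, the set $E_\varphi$ is a subalgebra, and it is a split extension assigned to $\varphi$. ∎

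On $\mathbb F_2^3$, with basis $e_1,e_2,e_3$, put
$$\pi_i(x)=x_ie_i,\qquad m_{ij}(x,y)=x_iy_je_i.$$
Write $A_J$ for the span of the $e_j$ with $j\in J$. In both examples below, all $\pi_i$ and $m_{ii}$ are basic operations, and $\sum_i m_{ii}$ is the Boolean product. The subalgebras are exactly the $A_J$, and every homomorphism between them is a coordinate projection.

### 5.3 Proof of Theorem B(4)

Let $A$ be the vector space $\mathbb F_2^3$ with the operations
$$\pi_j,\ m_{1j},\ m_{2j}\quad(j=1,2,3),\qquad m_{33},\qquad t(x,y,z)=x_1y_2z_3e_3.$$
Let $\mathcal V_1$ be the variety that it generates.

**AC fails.** Consider the point $A\times A_3\to A_3$ with the diagonal section. For $i=1,2$, the set $\{(x,\pi_3x):x\in A_{i3}\}$ is a subpoint with kernel $A_i$. The join of these two subpoints contains
$$t\big((e_1,0),(e_2,0),(e_3,e_3)\big)=(e_3,0).$$
But $e_3\notin A_1\vee A_2=A_{12}$.

**Lemma 5.1 applies.** The only nonzero proper ideals of subalgebras of $A$ are $A_1\trianglelefteq A_{13}$ and $A_2\trianglelefteq A_{23}$. Both have quotient $A_3$. By Jónsson's lemma, the subdirectly irreducible algebras are the seven nonzero $A_J$. Put $\hat A_1=A_{13}$, $\hat A_2=A_{23}$, and $\hat S=S$ otherwise.

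The maps $m_{ij}(e_i,-)$ give (a). In (b), either $I=J$, or the surjection is the identity of $A_i$ and extends to the identity of $A_{i3}$.

**Nor and AR hold.** Every algebra of $\mathcal V_1$ embeds in a power $A^\Omega$, so it suffices to find normalizers there. A subalgebra $X\le A^\Omega$ is a triple $(X_1,X_2,X_3)$ of subrings of $\mathbb F_2^\Omega$, not necessarily unital, such that
$$X_iX_j\subseteq X_i\quad(i=1,2;\ j=1,2,3),\qquad X_1X_2X_3\subseteq X_3.$$
Put $W=X_1\cap X_2$, and define
$$N_i=\{y: yX_j\subseteq X_i\text{ for all }j,\ \ yX_j\subseteq X_j\text{ for }j=1,2\}\qquad(i=1,2),$$
$$N_3=\{y: yX_j\subseteq X_j\text{ for all }j,\ \ yW\subseteq X_3\}.$$
Every subalgebra in which $X$ is an ideal lies in $N=(N_1,N_2,N_3)$. In particular, $X\subseteq N$.

Multiplication by an element of any $N_j$ preserves $X_1$ and $X_2$. This gives $N_iN_j\subseteq N_i$ for $i=1,2$. Clearly $N_3N_3\subseteq N_3$. For all $j$ we have $N_1N_2X_j\subseteq W$, and so $N_1N_2N_3X_j\subseteq X_3$. Hence $N_1N_2N_3\subseteq N_3$, and $N$ is a subalgebra.

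By definition, $X$ absorbs the bilinear operations of $N$. Consider a product $y_1y_2y_3$ with $y_i\in N_i$ and some $y_j\in X_j$. By idempotence, it equals $y_1y_2y_3y_j$, which lies in $N_1N_2N_3X_j\subseteq X_3$. So $X$ also absorbs $t$.

Therefore $N$ is the normalizer of $X$. Lemma 5.1 now gives AR. ∎

### 5.4 Proof of Theorem B(5)

Let $A'$ and $A''$ be $\mathbb F_2^3$ with the operations $\pi_j$, $m_{1j}$ $(j=1,2,3)$, $m_{22}$, $m_{33}$ and $t$, where
$$t=0\ \text{ in }A',\qquad t(x,y,z)=x_1y_2z_3(e_1+e_2+e_3)\ \text{ in }A''.$$
They have the same proper subalgebras. Let $\mathcal V_2$ be the variety that they generate.

**Nor fails.** The algebra $A''$ is simple. So $A_1$ is an ideal of $A_{12}$ and of $A_{13}$, but not of their join $A''$. Thus Nor fails, already among finite algebras.

**WAR holds.** If $A_J\le A'$ and $1\in J$, every nonzero ideal of $A_J$ contains $e_1$. Also $A_{23}=A_2\times A_3$. So the subdirectly irreducible algebras are $A''$, $A_2$, $A_3$, and the $A_J\le A'$ with $1\in J$. Put $\hat S=S$ for the first three, and $\hat S=A'$ for the others. Condition (a) holds as before.

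For (b), we may assume $0\neq I\ne J$. Then $J\le A'$, and so $S\ne A''$. If $S=A_2$ or $A_3$, the projection $A'\to S$ provides the extension. Otherwise the surjection is an identity, and the inclusion $J\to A'$ extends it. Lemma 5.1 gives WAR.

**The finite members satisfy AR.** They form a semi-abelian category because $\mathcal V_2$ is locally finite. Let $X$ be finite. Then $T(X)=(A'')^n\times T'$ is finite, with $T'$ contained in a power of $A'$.

The $n$ surjections $X\to A''$ have distinct maximal kernels. By the Chinese remainder theorem, $X\to(A'')^n$ is onto. Apply $t$ to preimages of the constant tuples $e_1,e_2,e_3$. This shows that $X$ contains the ring unit of $(A'')^n\times0$. Hence $X=(A'')^n\times X'$ with $X'\le T'$.

In a power of $A'$, the subalgebra $X'$ has the normalizer
$$N_1=\{y:yX'_j\subseteq X'_1\text{ for all }j\},\qquad N_i=\{y:yX'_1\subseteq X'_1,\ yX'_i\subseteq X'_i\}\quad(i=2,3).$$
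Indeed, these conditions say exactly that $X'$ absorbs the operations, and they define subrings with $N_1N_j\subseteq N_1$. So $X$ has the finite normalizer $(A'')^n\times(N\cap T')$ in $T(X)$, and Lemma 5.1 applies. ∎

### 5.5 Completion of Theorem B

The stated implications are either known or are parts 1 and 2. The others are excluded as follows.

- By part 3, LACC implies none of AR, WAR and Nor.
- By part 4, none of AR, WAR, Nor and AA implies AC or LACC.
- By parts 5 and 2, WAR implies neither Nor nor AR.
- By [G3], Nor implies neither WAR nor AR.
- By parts 1 and 3, AA implies none of AR, WAR and Nor.
- By [C], AC does not imply AA, so it implies none of the other conditions.

All these counterexamples are varieties. Part 5 also excludes AR ⇒ Nor for general semi-abelian categories. ∎

## 6. Proof of Theorem C

Vector spaces and algebras over the Lie operad satisfy both LACC and AR [GG, BJK, GTVV]. Conversely, assume that $\mathcal O$-algebras satisfy one of the two.

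Put $M=\mathcal O(2)$, and write $a*_xb$ for the operation $x\in M$. A *comb* in $\mathcal O(n+1)$ is an expression
$$a_{\sigma1}*_{x_1}\big(a_{\sigma2}*_{x_2}(\cdots(a_{\sigma n}*_{x_n}a_0))\big),\qquad \sigma\in S_n.$$

**Lemma 6.1.** *The combs define an isomorphism $\bigoplus_{S_n}M^{\otimes n}\to\mathcal O(n+1)$.*

*Proof.* *Surjectivity.* We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. Take the free algebra on $a_0,\dots,a_n$, and divide by the ideal generated by:

- all monomials with a repeated variable;
- all monomials of degree between 2 and $n$ that contain $a_0$.

By induction, the multilinear part of degree $n+1$ of this ideal lies in the span of the combs.

The quotient is $X\rtimes B$, where $X$ is spanned by the monomials containing $a_0$, and $B$ is generated by $a_1,\dots,a_n$. Each subalgebra $\Bbbk a_i$ with $i\ge1$ commutes with $X$. There is a largest subalgebra of $B$ commuting with $X$. Under LACC this follows from (S4), and under AR it is the kernel of the classifying map. So $B$ commutes with $X$, and the quotient vanishes in degree $n+1$. Hence the combs span.

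*Injectivity under LACC.* Write $F$ for the free algebra functor. By (S4),
$$F(a_0)\flat F(a_1,\dots,a_n)\cong\coprod_{i=1}^n F(a_0)\flat F(a_i)$$
as multigraded algebras. Let $Y_i$ be the part of the $i$-th summand of degree one in $a_i$. The coproduct is the free algebra on the direct sum of the summands, modulo relations of degree at least two in some $a_i$. So its part of degree one in each of $a_1,\dots,a_n$ is $\mathcal O(n)\otimes Y_1\otimes\dots\otimes Y_n$.

The parts of $Y_i$ of degrees 0 and 1 in $a_0$ are $\Bbbk$ and $M$. Hence
$$\dim\mathcal O(n+1)=n\dim M\,\dim\mathcal O(n).$$
So $\dim\mathcal O(n+1)=n!(\dim M)^n$, and the surjection is bijective.

*Injectivity under AR.* Let $X$ be the direct sum of one copy of $M^{\otimes r}$ for each word of $r\ge0$ distinct letters from $\{1,\dots,n\}$. Give $X$ and each $\Bbbk a_i$ zero operations.

Let $a_i*_x(-)$ act on $X$ by prefixing the letter $i$ and the tensor factor $x$, and by zero on words already containing $i$. Let all operations of arity at least 3 be zero. All iterated products in $X\oplus\Bbbk a_i$ vanish, so this is an $\mathcal O$-algebra and a split extension.

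By AR, these actions extend to an action of $\coprod_i\Bbbk a_i$. Evaluate the combs with $a_0$ equal to the empty word. This maps $\bigoplus_{S_n}M^{\otimes n}$ injectively into $X$. ∎

**The pentagon equation.** In $\mathcal O(3)$, with variables $a,b,c$, let $T_{ab}$ be the span of the monomials $(a*_xb)*_yc$. Define $T_{bc}$ and $T_{ca}$ by cyclic permutation. By Lemma 6.1, each is a copy of $M\otimes M$, and any two are complementary. So there is an automorphism $\Phi(x\otimes y)=\sum x'\otimes y'$ of $M\otimes M$ determined by
$$(a*_xb)*_yc\equiv\sum a*_{x'}(b*_{y'}c)\pmod{T_{ca}}.\tag{3}$$

Decompose $\mathcal O(4)$, with variables $a,b,c,d$, into combs ending in $d$. Let $\rho\colon\mathcal O(4)\to M^{\otimes3}$ be the component of shape $a(b(cd))$.

A binary monomial is expanded into combs by repeatedly replacing $(uv)w$, where $w$ contains $d$, by terms $u(vw)$ and $v(uw)$. The variables of each original submonomial stay consecutive throughout. Hence $\rho$ kills every monomial with a submonomial whose variables do not form an interval of $a,b,c,d$.

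In particular, $\rho$ kills the error terms of (3) along both reassociation paths from $((ab)c)d$ to $a(b(cd))$. Comparing the two paths gives
$$\Phi_{12}\Phi_{23}=\Phi_{23}\Phi_{13}\Phi_{12}.$$
Thus $R=\Phi^{-1}$ satisfies $R_{12}R_{13}R_{23}=R_{23}R_{12}$.

If $M=0$, Lemma 6.1 finishes the proof. Otherwise we use the following theorem [Mi, Da], which goes back to Baaj and Skandalis in the unitary case.

> For an invertible solution $R$ of this equation, with $M$ finite-dimensional, the span $H\subseteq\mathrm{End}(M)$ of the first legs of $R$ is a unital subalgebra. It is a Hopf algebra with $\Delta(z)=R^{-1}(1\otimes z)R$.

We have $(\Delta\otimes1)R=R_{13}R_{23}$. Since $R$ is invertible, applying the counit to the first leg of $R$ gives 1. A finite-dimensional Hopf algebra has a nonzero left integral $\Lambda$ (Larson–Sweedler), and then $R(\Lambda\otimes1)=\Lambda\otimes1$. Any nonzero $m$ in the image of $\Lambda$ therefore satisfies
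$$\Phi(m\otimes y)=m\otimes y\qquad\text{for all }y\in M.\tag{4}$$

**Symmetry.** Define an involution of $M$ by $a*_{\bar x}b=-\,b*_xa$. Interchanging $a$ and $c$ in the instance (4) of (3) gives
$$\Phi(y\otimes\bar m)=y\otimes\bar m\qquad\text{for all }y\in M.\tag{5}$$

The kernel of $T_{ab}\oplus T_{bc}\oplus T_{ca}\to\mathcal O(3)$ projects isomorphically onto each summand, and it is invariant under cyclic permutation. So it has the form $\{(w,\Theta w,\Theta^2w)\}$, where $\Theta$ is an automorphism of $M\otimes M$ with $\Theta^3=1$. By (3), $\Theta(x\otimes y)=\sum y'\otimes\overline{x'}$. Now (4), (5) and $\Theta^3=1$ give, in turn,
$$\Theta(m\otimes y)=y\otimes\bar m,\qquad\Theta(y\otimes\bar m)=\bar m\otimes\bar y,\qquad\Theta(\bar m\otimes\bar y)=m\otimes y.$$

Computing $\Theta(\bar m\otimes\bar m)$ by the second and third formulas gives $\bar m\otimes m=m\otimes m$. So $\bar m=m$. The first and third formulas then give $\bar y\otimes m=m\otimes y$ for all $y$. Hence $M=\Bbbk m$ and $\Theta=1$.

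The equation $\bar m=m$ is anticommutativity, and $\Theta=1$ is the Jacobi identity. By Lemma 6.1, $\mathcal O$ is a quotient of the Lie operad with $\dim\mathcal O(n)=(n-1)!$ for all $n$. So it is the Lie operad. ∎

## 7. Proof of Theorem D

We use standard facts about ℓ-groups from [AF]. Write $x^+=x\vee e$ and $x^-=x\wedge e$. The underlying lattice is distributive, and
$$x=x^+x^-,\qquad x\vee y=x(x\wedge y)^{-1}y.$$

### Proper varieties are algebraically coherent

A *value* of $u\neq e$ is a convex ℓ-subgroup $V$ maximal among those not containing $u$. By Holland's theorem [H], every member of a proper variety is *normal-valued*: each value $V$ is normal in its cover $V^*$. The quotient $V^*/V$ is then a totally ordered group.

We first show that, in a normal-valued ℓ-group,
$$(h\vee k)^n\le h^{n+1}\vee k^{n+1}\qquad\text{for all }h,k\ge e.\tag{6}$$
Put $u=h\vee k$ and $v=h^{n+1}\vee k^{n+1}$. If (6) fails, a value $P$ of $(u^nv^{-1})^+$ satisfies $Pu^n>Pv$ in its chain of right cosets. Then $u\notin P$, so $P$ lies in a value $V$ of $u$. By convexity, $h,k\in V^*$. In the ordered group $V^*/V$ we have $Vv=Vu^{n+1}>Vu^n$. This contradicts $Pu^n>Pv$.

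Now let $X\rtimes B$ be a normal-valued split extension. Let $HB$ and $KB$ be subpoints with kernels $H$ and $K$, and let $L$ be the ℓ-subgroup generated by $H\cup K$. It is normalized by $B$, so $LB$ is a subgroup with $LB\cap X=L$. It suffices to prove that $LB$ is an ℓ-subgroup.

Let $w\in L$ and $b\in B$ be positive. The elements $x$ with $|x|\le(h\vee k)^n$, for some $n$ and some positive $h\in H$ and $k\in K$, form a convex ℓ-subgroup containing $H$ and $K$. So (6) gives positive $h\in H$ and $k\in K$ with $w\le h\vee k$.

We have $h\wedge b\in HB\cap X=H$, and likewise $k\wedge b\in K$. Therefore
$$w\wedge b=w\wedge\big((h\wedge b)\vee(k\wedge b)\big)\in L.$$

For arbitrary $w\in L$ and $b\in B$, it follows that
$$(w\vee b)^+=w^+(w^+\wedge b^+)^{-1}b^+\in LB,\qquad (w\vee b)^-=\big((w^-)^{-1}\wedge(b^-)^{-1}\big)^{-1}\in L.$$
So $w\vee b\in LB$. Hence $(wb)^+=(w\vee b^{-1})b\in LB$, and $LB$ is an ℓ-subgroup.

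### The variety of all ℓ-groups is not algebraically coherent

Let $G$ be the ℓ-group of increasing bijections of $\mathbb R$, ordered pointwise, and let $b$ be translation by 1. Identify $\mathbb R/\mathbb Z$ with the real projective line.

By Sanov's theorem, $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of $\mathrm{PSL}_2(\mathbb R)$. Each fixes exactly one point of the circle, and these points differ. Lift them to elements $h,k\in G$ that have fixed points. After inverting if necessary, $h,k\ge e$. Both commute with $b$, and $h^n,k^n\le b$ for all $n\in\mathbb Z$.

Consider the point $G\times\langle b\rangle\to\langle b\rangle$ with the diagonal section. The subgroups
$$\{(h^nb^r,b^r):n,r\in\mathbb Z\},\qquad\{(k^nb^r,b^r):n,r\in\mathbb Z\}$$
are chains. So they are subpoints, with kernels $\langle h\rangle$ and $\langle k\rangle$.

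The element $hk$ moves every point upwards and commutes with $b$, so some power $w$ of it satisfies $w\ge b$. The join of the two subpoints therefore contains $(w,e)\wedge(b,b)=(b,e)$.

Choose $x\in\mathbb R$ whose image in the circle has trivial stabilizer in the free group. Only countably many points fail this condition. By freeness, the orbit of $x$ under the group $\langle h,k\rangle$ does not contain $x+1$. Every element of the ℓ-subgroup generated by $h$ and $k$ is a finite join of finite meets of group words, so it sends $x$ into that orbit. Thus $b$ is not in the join of the two kernels, and AC fails. ∎
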